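\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
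\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\spec}{spec}

\title[Congruence and spectral independence]{Congruence is the only obstruction to spectral independence of Gaussian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the bulk eigenvalues of two jointly Gaussian matrices $H^{(1)}$ and $H^{(2)}$, real symmetric or complex Hermitian, fluctuate independently. Each matrix is of mean-field type, but nothing is assumed about the correlations between them. In particular, one may be a deterministic function of the other. Let $\Delta$ be the mean square distance from $H^{(2)}-E$ to the matrices $\pm B(H^{(1)}-E')B^*$ and their transposes. If $\Delta\ge N^{-1+\epsilon}$, the local statistics of $H^{(2)}$ at the energy $E$ are asymptotically independent of the entire spectrum of $H^{(1)}$. If $\Delta\le N^{-1-\epsilon}$, the gaps of the two matrices are asymptotically proportional. We also prove independence for non-Gaussian Wigner matrices whose entries are rearrangements of each other, for instance a Wigner matrix and its partial transpose.
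\end{abstract}

\maketitle

\section{Introduction}

The local eigenvalue statistics of one mean-field random matrix are well understood, even when its entries are correlated \cite{AEK,EKS,EY}. For two matrices on the same probability space, the first question is whether these statistics are independent. Figalli and Guionnet \cite{FG} proved that they are in weakly coupled multi-matrix models. Kolupaiev \cite{Kol} showed that the coupling can be very strong. If corresponding entries have correlation at most $1-\alpha$, then independence in the bulk holds for $\alpha\ge N^{-1+\epsilon}$, and it may fail for $\alpha\le N^{-1-\epsilon}$. In that theorem independence is produced by randomness which the two matrices do not share: the proof extracts a separate Gaussian component from each of them.

Such randomness is not necessary. The gaps of $W+xA$ and $W+x'A$, with the same Wigner matrix $W$, decorrelate when $x$ and $x'$ are well separated \cite{CES}; see \cite{CEHK2} for the eigenvectors of such pairs and \cite{minor} for nested minors. These works rely on the special form of the relation between the two matrices. They leave open the general question.

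\vspace{2mm}
\noindent\textbf{Q.:} Which correlations between two random matrices survive in their local spectral statistics?
\vspace{2mm}

\noindent Theorem \ref{theo:main} answers this for all jointly Gaussian pairs of mean-field matrices. As an illustration, let $W$ be a GUE matrix, let $\cT$ be any orthogonal transformation of the space of Hermitian matrices, and set
\begin{equation}\label{eq:intro}
H^{(1)}=W,\qquad H^{(2)}=\cT W.
\end{equation}
Both are GUE matrices, and each determines the other. Their spectra coincide up to sign if $\cT W=\pm UWU^*$ or $\pm U\overline WU^*$ for a unitary $U$. We show that, up to small perturbations, relations of this kind are the only source of dependence between local statistics.

For general pairs one must allow non-unitary conjugations too, since $K$ and $BKB^*$ are singular at the same time. The relevant quantity is therefore
\[
\Delta(E)=\inf\ \E\,\frac1N\Tr\Big(H^{(2)}-E\mp B\big(H^{(1)}-E'\big)B^*\Big)^2 .
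\]
The infimum runs over deterministic $B$ and $E'$, both signs, and the option of replacing $H^{(1)}$ by its transpose. If $\Delta(E)\gg N^{-1}$, then $H^{(2)}$ has Wigner--Dyson statistics at $E$ even after conditioning on \emph{all} eigenvalues of $H^{(1)}$. If $\Delta(E)\ll N^{-1}$, then its gap ratios at $E$ can be read off from the spectrum of $H^{(1)}$. This is a probabilistic counterpart of the theorem of Frobenius that linear maps preserving the determinant are two-sided multiplications, possibly composed with transposition (see \cite{LP}).

For Gaussian matrices this contains the independence theorem of \cite{Kol}, whose hypothesis gives $\Delta\gtrsim\alpha$. It replaces a sufficient condition by a criterion that is sharp for every pair, removes all decay assumptions on the correlations, and strengthens the conclusion to independence from the whole spectrum. Theorem \ref{theo:wigner} treats non-Gaussian matrices that share their entries in an arbitrary pattern. It does not cover all entry distributions allowed in \cite{Kol}. We do not treat the spectral edges or the critical window $\Delta=N^{-1+o(1)}$.

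The usual three-step strategy does not apply directly to \eqref{eq:intro}, because there is no noise that acts on one matrix only. Instead we rotate the eigenvectors of $H^{(1)}$. This leaves its spectrum unchanged but moves the eigenvalues of $H^{(2)}$. Integration by parts along these rotations yields the equilibrium equations of the Dyson Brownian motion (DBM), conditionally on the spectrum of $H^{(1)}$. They appear with a prefactor $N\fa$ and an error $\sqrt{N\Delta}$, where $\fa$ is an effective diffusion constant. A dimension-free stability theorem for rank preservers then shows that $\fa$ is essentially at least $\Delta$. The comparison of $N\Delta$ with $\sqrt{N\Delta}$ explains the threshold.

The idea of deducing universality from approximate equilibrium equations is developed by Bourgade and Huang \cite{BH}. We do not use their theorem. To obtain a polynomial rate we use Stein's method together with the relaxation results of \cite{LSY,LY}.

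\subsection*{Notations and conventions}
We set $\beta=1$, $\FF=\R$ in the real case and $\beta=2$, $\FF=\mathbf C$ in the complex case. The space of self-adjoint $N\times N$ matrices over $\FF$ is $\Sym$, and $\langle X\rangle:=N^{-1}\Tr X$. Spaces of vectors and matrices are regarded as real Euclidean spaces with $(X,Y):=\Re\Tr X^*Y$ and norm $\|\cdot\|_2$. For real-linear maps between them, $\tr$ is the trace and $\|\cdot\|_{\hs}$ the Hilbert--Schmidt norm. The operator norm is $\|\cdot\|$, and $\langle x,y\rangle:=x^*y$ for vectors. The covariance of a random matrix is defined by $(X,\Sigma_HX)=\mathrm{Var}(H,X)$. For the GOE/GUE it equals $2/(\beta N)$. A \emph{standard vector} has independent centered $\FF$-Gaussian entries of variance $1/N$.

The relations $\lesssim$ and $\sim$ hide constants that depend only on the parameters in the assumptions and on the test functions. An event has \emph{very high probability} if it fails with probability at most $N^{-D}$ for every $D$ and large $N$. We write $X\prec Y$ or $X=\cO_\prec(Y)$ if $|X|\le N^\xi Y$ with very high probability for every $\xi>0$. We use freely that a centered Gaussian matrix with covariance $\lesssim 1/N$ has norm $\cO(1)$ with probability $1-\ee^{-N}$, and that all moments of this norm are bounded.

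\section{Set-up and main results}

\subsection{Model}
A Gaussian matrix $H\in\Sym$ is called \emph{regular} if, for some fixed $c_0,C_0>0$,
\[
\|\E H\|\le C_0,\qquad c_0/N\le\Sigma_H\le C_0/N .
\]

\begin{assumption}[Gaussian case]\label{ass:G}
The matrices $H^{(1)},H^{(2)}\in\Sym$ are jointly Gaussian, and each of them is regular.
\end{assumption}

\begin{assumption}[Wigner case]\label{ass:W}
Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ real variables with mean $0$, variance $1$ and all moments finite. Their law is fixed and is not supported on two points. Let $(V_\mu)$ be the standard orthonormal basis of $\Sym$. For $j=1,2$,
\[
H^{(j)}=A^{(j)}+\sqrt{\frac{2}{\beta N}}\sum_\mu s^{(j)}_\mu\zeta_{\pi_j(\mu)}V_\mu,
\]
where $A^{(j)}\in\Sym$ satisfies $\|A^{(j)}\|\le C_0$, the signs $s_\mu^{(j)}$ are arbitrary, and $\pi_j$ is an arbitrary injection.
\end{assumption}

A \emph{congruence} is a map $\cF X=\pm BXB^*$ or $\cF X=\pm B\overline XB^*$ on $\Sym$, with deterministic $B\in\FF^{N\times N}$. We define
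\begin{equation}\label{eq:Delta}
\Delta(E):=\inf_{\cF,\;E'\in\R}\E\Big\langle\big(H^{(2)}-E-\cF(H^{(1)}-E')\big)^2\Big\rangle .
\end{equation}
This number depends only on the first two joint moments of the entries.

\subsection{Local statistics}
Let $\lambda^{(j)}_1\le\dots\le\lambda_N^{(j)}$ be the eigenvalues of $H^{(j)}$. The self-consistent density $\rho^{(j)}$ has Stieltjes transform $\langle M^{(j)}\rangle$, where $M^{(j)}(z)$ is the solution with positive imaginary part of
\[
-M^{-1}=z-\E H^{(j)}+\E\big[(H^{(j)}-\E H^{(j)})M(H^{(j)}-\E H^{(j)})\big],\qquad\Im z>0 .
\]
The bulk is $\mathbf B^{(j)}_\kappa:=\{\rho^{(j)}\ge\kappa\}$. For $E\in\mathbf B^{(j)}_\kappa$ put $x_i:=N\rho^{(j)}(E)(\lambda_i^{(j)}-E)$ and $i_E:=\lceil\E\#\{i:\lambda^{(j)}_i\le E\}\rceil$. A \emph{local statistic} of $H^{(j)}$ at $E$ is one of the variables
\begin{align}
\psi&=\sum_{i_1,\dots,i_n\ \mathrm{distinct}}O(x_{i_1},\dots,x_{i_n}),\label{eq:corr}\\
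\psi&=O(x_{i_E+1}-x_{i_E},\dots,x_{i_E+n}-x_{i_E}),\label{eq:gap}
\end{align}
with fixed $n$ and $O\in C_c^\infty(\R^n)$. The first type tests the correlation functions at a fixed energy, and the second tests the gaps at a fixed label.

\subsection{Main results}

\begin{theorem}[Independence or congruence]\label{theo:main}
Suppose that Assumption \ref{ass:G} holds. Fix small $\kappa,\epsilon>0$ and let $E\in\mathbf B_\kappa^{(2)}$.

\emph{(i)} If $\Delta(E)\ge N^{-1+\epsilon}$, then every local statistic $\psi$ of $H^{(2)}$ at $E$ satisfies
\begin{equation}\label{eq:main}
\E\Big|\E\big[\psi\,\big|\,\lambda^{(1)}_1,\dots,\lambda_N^{(1)}\big]-\E\psi\Big|\lesssim N^{-c},
\end{equation}
where $c=c(\epsilon,n)>0$. Moreover, $\E\psi$ is asymptotically the same as for the GOE/GUE.

\emph{(ii)} If $\Delta(E)\le N^{-1-\epsilon}$, then there are a deterministic sign and a random $s\sim1$ such that the ordered eigenvalues $\mu_i$ of $\pm H^{(1)}$ satisfy, for every fixed $k$,
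\begin{equation}\label{eq:main2}
\lambda^{(2)}_{i_E+k}-\lambda^{(2)}_{i_E}=s\,(\mu_{i_E+k}-\mu_{i_E})+\cO_\prec(N^{-1-\epsilon/2}).
\end{equation}
In particular, \eqref{eq:main} fails for some local statistic.
\end{theorem}

\begin{theorem}[Factorization of correlation functions]\label{theo:wigner}
Suppose that Assumption \ref{ass:G} or Assumption \ref{ass:W} holds. Let $\psi^{(j)}$ be a statistic of type \eqref{eq:corr} of $H^{(j)}$ at $E^{(j)}\in\mathbf B^{(j)}_\kappa$. If $\Delta(E^{(2)})\ge N^{-1+\epsilon}$, then $\mathrm{Cov}(\psi^{(1)},\psi^{(2)})=\cO(N^{-c})$ for some $c>0$.
\end{theorem}

\begin{example}\upshape
(a) In the model of \cite{Kol} the joint covariance of the pair is bounded below by $c\alpha/N$. Hence $H^{(2)}-\cF H^{(1)}$ has covariance at least $c\alpha/N$ for every $\cF$, and $\Delta\gtrsim\alpha$.

(b) Suppose that $H^{(2)}-\E H^{(2)}=\cT(H^{(1)}-\E H^{(1)})$ for a linear map $\cT$. Let $d_2(Y)$ be the $\|\cdot\|_2$-distance from $Y$ to the matrices of rank at most two. For independent standard vectors $g,h$, the matrix $gh^*+hg^*$ has covariance $\sim N^{-2}$. Congruences do not increase rank, so
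\[
\Delta(E)\gtrsim N^{-2}\inf_\cF\|\cT-\cF\|_{\hs}^2\gtrsim\E\, d_2\big(\cT(gh^*+hg^*)\big)^2 .
\]
Let $\cT$ be the partial transpose on $\FF^p\otimes\FF^{N/p}$, with $p\ge2$ fixed. Then $\cT(gh^*+hg^*)$ has $2p^2$ singular values close to $1/p$, so $\Delta\gtrsim1$. Thus a Wigner matrix as in Assumption \ref{ass:W} and its partial transpose have asymptotically independent bulk statistics.

(c) If $H^{(2)}=BH^{(1)}B^*$ with $\|B\|+\|B^{-1}\|\lesssim1$, then $\Delta(0)=0$, although the two densities may be very different. Hence \eqref{eq:Delta} cannot be restricted to unitary $B$.
\end{example}

\section{Proof of Theorems \ref{theo:main} and \ref{theo:wigner}}

Here we reduce the independence statements to two propositions. Theorem \ref{theo:main}(ii) is proved in Appendix \ref{app:optimal}. We will condition on part of the randomness so that the second matrix becomes a deformed GOE/GUE, and we first recall the facts we need about that ensemble.

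Let $H=A+W$, where $W$ is a GOE/GUE matrix and $A$ is deterministic with $\|A\|\lesssim1$. Let $\lambda_i$ be its ordered eigenvalues and $u_i$ its eigenvectors, with independent uniform phases. Define $M=(A-z-m)^{-1}$ with $m=\langle M\rangle$. Let $\rho_A$ be the density with Stieltjes transform $m$, and $\gamma_i$ its $i/N$-quantile.

\begin{proposition}[Known results]\label{prop:known}
\emph{(1)} We have $\langle|M|^2\rangle\le1$, with equality at real points where $\rho_A>0$. The density $\rho_A$ is uniformly $1/3$-H\"older continuous \cite{Biane}. For small $c>0$, bounded $z$ and $\Im z\ge N^{-c}$ we have $\langle(H-z)^{-1}\rangle-m\prec N^{-1/2}$ \cite{EKS}.

\emph{(2)} If $\rho_A(0)\gtrsim1$, then there is $r\sim1$ such that $\rho_A\sim1$, $|M|\sim1$ and $M$ is Lipschitz on $[-2r,2r]$. For $|\Re z|,|\gamma_i|,|\gamma_j|\le2r$ and $N^{-1+\xi}\le\Im z\le N^{100}$,
\begin{gather*}
\langle(H-z)^{-1}\rangle-m\prec(N\Im z)^{-1},\qquad\lambda_i-\gamma_i\prec N^{-1},\\
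\langle u_i,Au_j\rangle-\delta_{ij}\big(\gamma_i+2\Re m(\gamma_i)\big)\prec N^{-1/2}.
\end{gather*}
The first line is from \cite{AEK,EKS}. The second is \cite[Theorem 2.7]{CEHK1}, since $\langle A\Im M\rangle/\langle\Im M\rangle=\langle A|M|^2\rangle=z+2\Re m$ for real $z$ in the bulk.

\emph{(3)} An interval of length $y/N$ contains at least two eigenvalues with probability $\cO(y^2)$ \cite{APSSS}.
\end{proposition}

For a jointly Gaussian pair $(H,K)$ of regular matrices and a congruence $\cF$, put
\[
\delta_0(\cF):=\E\big\langle(H-\E H-\cF(K-\E K))^2\big\rangle,\qquad
\delta(\cF):=\inf_{E'}\E\big\langle(H-\cF(K-E'))^2\big\rangle\ge\delta_0(\cF).
\]

\begin{lemma}\label{lem:adm}
There are $c_1,C_1\sim1$ such that, if $\delta_0(\cF)\le c_1$, then only $\cO(N\delta_0(\cF))$ singular values of the matrix $B$ defining $\cF$ lie outside $[C_1^{-1},C_1]$.
\end{lemma}

The proof is in Appendix \ref{app:adm}. We call $\cF$ \emph{admissible} if all singular values of $B$ lie in $[C_1^{-1},C_1]$.

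A \emph{reduced pair} is a jointly Gaussian pair $(H,K)$ in which $K$ is regular, $H=A+W$ is as above, and $\varrho:=\rho_A(0)\gtrsim1$. For such a pair we fix a minimizer $\cF$ of $\delta_0$ among admissible congruences and write $\delta_0=\delta_0(\cF)$, $\delta=\delta(\cF)\lesssim1$. Note that $\cF$ depends only on the joint covariance.

Put $x_i:=N\varrho\lambda_i$ and fix an index $i_0$ with $\gamma_{i_0}\prec N^{-1}$. For a small $\omega>0$ let
\[
L:=\lfloor N^\omega\rfloor,\qquad I:=\{i:|i-i_0|\le L\},\qquad I^+:=\{i:|i-i_0|\le L+1\}.
\]
We write $X\lessapprox Y$ or $X=\cO_L(Y)$ if $|X|\le L^CY$ with an absolute constant $C$.

A \emph{test field} is a family $(v_i)_{i=1}^N$ of $C^1$ functions of the strictly ordered points $(x_j)_{j\in I^+}$, such that $v_i=0$ for $i\notin I$ and $\sum_iv_i=0$. With $\partial_j=\partial/\partial x_j$, set
\[
\|v\|_*:=\sup_x\max_{i\ne j,\,k}\Big\{|v_i|,\ |\partial_kv_i|,\ \Big|\frac{v_i-v_j}{x_i-x_j}\Big|\Big\},\qquad
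\cE(v):=\sum_i\partial_iv_i+\beta\sum_{i<j}\frac{v_i-v_j}{x_i-x_j}.
\]
For a log-gas in a constant external field, $\cE(v)$ has mean zero. Our main step shows that this remains approximately true after conditioning on the spectrum of $K$.

\begin{proposition}[Conditional equilibrium]\label{prop:eq}
Let $(H,K)$ be a reduced pair with $\delta\ge N^{-1+\epsilon/2}$, and let $\omega$ be small in terms of $\epsilon$. Then every test field satisfies
\[
\E\big|\E[\cE(v)\,|\spec K]\big|\lessapprox(N\delta)^{-1/2}\|v\|_* .
\]
\end{proposition}

\begin{proposition}[Relaxation]\label{prop:relax}
In the same setting, let $\psi$ be given by \eqref{eq:corr}, or by \eqref{eq:gap} with $i_0$ in place of $i_E$. If $\omega$ is small in terms of $\epsilon$ and $n$, then
\[
\E\big|\E[\psi\,|\spec K]-\psi_L\big|\lesssim N^{-c}.
\]
Here $\psi_L$ is the mean of the same statistic at the center of the spectrum of a GOE/GUE matrix of size $2L+1$.
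\end{proposition}

Proposition \ref{prop:eq} is proved in Sections \ref{sec:vec}--\ref{sec:stab}, and Proposition \ref{prop:relax} in Section \ref{sec:relax}.

\begin{proof}[Proof of Theorem \ref{theo:main}(i)]
After multiplying $H^{(2)}$ and $E$ by a constant we may write $H^{(2)}=\widehat H^{(2)}+W$, where $\widehat H^{(2)}$ is Gaussian and $W$ is an independent GOE/GUE matrix. Linear regression gives $H^{(1)}=\E H^{(1)}+\cR(H^{(2)}-\E H^{(2)})+\Xi$, with $\|\cR\|\lesssim1$ and $\Xi$ independent of $(\widehat H^{(2)},W)$. Thus
\begin{equation}\label{eq:split}
(H^{(1)},H^{(2)})=(\widehat H^{(1)},\widehat H^{(2)})+(\cR W+\Xi,\,W).
\end{equation}
The two summands are independent, and the joint covariance of the first is bounded by a constant times that of the second. We show in Appendix \ref{app:cond} that, with very high probability,
\begin{equation}\label{eq:cond}
\big|\rho_{\widehat H^{(2)}}(E)-\rho^{(2)}(E)\big|\le N^{-c},\qquad N\int_{-\infty}^E\rho_{\widehat H^{(2)}}-i_E\prec1 .
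\end{equation}
Condition on the first summand in \eqref{eq:split}. Then $(H,K)=(H^{(2)}-E,H^{(1)})$ is a reduced pair with very high probability, and we may take $i_0=i_E$. The congruence $\cF$ and the number $\delta_0$ do not depend on the conditioning.

Let $\widehat D$ be the centered part of $\widehat H^{(2)}-\cF\widehat H^{(1)}$. The covariance comparison gives $\E\langle\widehat D^2\rangle\lesssim\delta_0$. Using $\cF$ in \eqref{eq:Delta}, we get $\Delta(E)\lesssim\delta+\langle\widehat D^2\rangle$. Since $\delta_0\le\delta$, Markov's inequality shows that $\delta\ge N^{-1+\epsilon/2}$ outside an event of probability $\cO(N^{-\epsilon/2})$.

Rigidity gives $\psi\prec1$, so this event is negligible. For the same reason, replacing $\rho^{(2)}(E)$ by $\varrho$ changes $\psi$ by $\cO_\prec(N^{-c})$. Proposition \ref{prop:relax} now gives \eqref{eq:main} and $\E\psi=\psi_L+\cO(N^{-c})$.
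\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:wigner}]
In the Gaussian case this follows from \eqref{eq:main} and $\psi^{(1)}\prec1$.

In the Wigner case, the support condition means that $\E\zeta^4>1+(\E\zeta^3)^2$. Hence the first four moments of $\zeta$ agree with those of $\sqrt{1-c}\,\zeta'+\sqrt c\,\zeta''$, where $c>0$ is fixed, $\zeta'$ is bounded, and $\zeta''$ is an independent standard Gaussian \cite{TV}. For these matched variables the pair splits as in \eqref{eq:split}, and the first bound in \eqref{eq:cond} holds. The preceding proof therefore applies to statistics of type \eqref{eq:corr}.

Now replace the $\cO(N^2)$ relevant variables one at a time. Each enters at most one pair of entries of each matrix, and all intermediate matrices are deformed Wigner matrices. Consider a fixed product of factors $\langle\Im(H^{(j)}-z)^{-1}\rangle$ with $\Re z$ in the bulk and $\Im z=N^{-1-\xi}$. By the entrywise local law \cite{EKS}, its fifth derivative in one variable is $\cO_\prec(N^{-5/2+C\xi})$. Its expectation thus changes by $\cO(N^{-1/2+C\xi})$ in total. As in \cite[Theorem 15.3]{EY} and \cite[Section 5]{Kol}, it follows that $\E\psi^{(1)}\psi^{(2)}$ and $\E\psi^{(j)}$ change by $\cO(N^{-c})$.
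\end{proof}

\section{Eigenvectors of the deformed GOE/GUE}\label{sec:vec}

We need to test eigenvectors of $H$ against observables that are themselves correlated with $H$ in an arbitrary way. We do so by comparing the law of two eigenvectors and the remaining minor with an explicit Gaussian model. Write $K=\E K+\cR W+\Xi$ with $\Xi$ independent of $W$.

Fix $e_1,e_2\in[-r,r]$ and put $M_k=M(e_k)$, $m_k=m(e_k)$. Let $g_1^0,g_2^0$ be standard vectors and $\widetilde W$ a GOE/GUE matrix, independent of each other and of $\Xi$. Define
\begin{gather*}
g_k:=|M_k|g_k^0,\qquad\bg:=(g_1,g_2),\qquad U=(w_1,w_2):=\bg(\bg^*\bg)^{-1/2},\\
\Pi:=1-UU^*,\qquad H':=\Pi(A+\widetilde W)\Pi .
\end{gather*}
We denote this law by $\PP^\star$. Under $\PP^\star$ we set $H:=H'+U\Lambda U^*$, $W:=H-A$ and $K:=\E K+\cR W+\Xi$. Unless stated otherwise, $\Lambda=\mathrm{diag}(e_1,e_2)$. If $e_1=e_2$, the model is invariant under $U\mapsto UV$ for $2\times2$ unitary $V$ over $\FF$.

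Let $\ell:=2L/(N\varrho)$. By rigidity, $|\lambda_i|\le\ell$ for $i\in I^+$ with very high probability.

\begin{lemma}[Comparison]\label{lem:comp}
For $i\ne j$ put $U_{ij}=(u_i,u_j)$ and $H'_{ij}=H-\lambda_iu_iu_i^*-\lambda_ju_ju_j^*$. There is an event $\Omega$ of very high probability such that, for all $e_1,e_2\in[-r,r]$ and all measurable $f\ge0$,
\[
\E\Big[\mathbf 1_\Omega\sum_{i\ne j}\mathbf 1\big(|\lambda_i-e_1|\le\ell,\ |\lambda_j-e_2|\le\ell\big)f(U_{ij},H'_{ij})\Big]\le\ee^{CL}\,\E^\star f(U,H').
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\mathrm{diag}(y_1,y_2)$ for the two eigenvalues. If $HU=U\Lambda$, then
\[
\|H-A\|_2^2=\|\Pi(H-A)\Pi\|_2^2+2\|AU-U\Lambda\|_2^2-\|U^*AU-\Lambda\|_2^2 .
\]
Take as reference measure the Lebesgue measure for $y$, the Haar measure for $U$, and the law of $\Pi(A+\widetilde W)\Pi$ for $H'$. By Weyl's integration formula, the intensity of $(y,U,H')$ has density
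\begin{equation}\label{eq:weyl}
c_N|y_1-y_2|^\beta\prod_{k=1}^2|\det(H'-y_k)|^\beta\exp\Big(-\frac{\beta N}2\|AU-U\Lambda\|_2^2+\frac{\beta N}4\|U^*AU-\Lambda\|_2^2\Big).
\end{equation}
The determinants are taken on the range of $\Pi$. Here $c_N=N(N-1)Z_{N-2}/Z_N$, where
\[
Z_p=\int_{\R^p}\prod_{a<b}|y_a-y_b|^\beta\ee^{-\beta N|y|^2/4}\dif y=(2\pi)^{\frac p2}\Big(\frac2{\beta N}\Big)^{\frac p2+\frac{\beta p(p-1)}4}\prod_{a=1}^p\frac{\Gamma(1+a\beta/2)}{\Gamma(1+\beta/2)}.
\]
Stirling's formula gives $c_N=N^{\cO(1)}\ee^{\beta N}$. We also use the identity
\begin{equation}\label{eq:logpot}
\int\log(x-z)\rho_A(x)\dif x=\langle\log(A-z-m)\rangle+\tfrac12m^2 ,
\end{equation}
whose two sides have derivative $-m$ and agree at infinity.

Let $\Omega$ be the event that the bounds of Proposition \ref{prop:known}(2) hold with the factor $L^{1/2}$ for $\Im z\ge L/N$. Bound $|\det(H'-y_k)|$ by $N^2|\det(H-y_k-\ii L/N)|$ and integrate the local law along a vertical line. On $\Omega$ this gives
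\[
|\det(H'-y_k)|\le\ee^{CL}|\det M_k|^{-1}\ee^{N\Re m_k^2/2}.
\]
Also on $\Omega$, the matrix $X=U^*AU-\Lambda$ satisfies $N\|X-X_0\|_2^2\lesssim L$, where $X_0=\mathrm{diag}(2\Re m_k)$. So we may replace $\|X\|_2^2$ by $2(X,X_0)-\|X_0\|_2^2$ in \eqref{eq:weyl}. Completing the square turns the exponent into $-\frac{\beta N}2\sum_k(\|M_k^{-1}w_k\|_2^2+\Re m_k^2)+\cO(L)$. Therefore \eqref{eq:weyl} is at most $\ee^{CL}p(U)$ on $\Omega$, where
\[
p(\bg):=\prod_{k=1}^2|\det M_k|^{-\beta}\exp\Big(-\frac{\beta N}2\big(\|M_k^{-1}g_k\|_2^2-\|g_k\|_2^2\big)\Big).
\]
This $p$ is the density of $\bg$ with respect to a pair of standard vectors. For standard vectors, $U$ is Haar distributed and independent of $\bg^*\bg$. The event $\|\bg^*\bg-1\|\le1/N$ has probability at least $N^{-C}$, and on it $p(\bg)\sim p(U)$. Hence the density of $U$ under $\PP^\star$ is at least $N^{-C}p(U)$.
\end{proof}

We use two classes of observables. A function $\phi(U,H,K)$ is \emph{Lipschitz} if it is $\cO(1)$-Lipschitz in $\|\cdot\|_2$ on every set $\|U\|,\|H\|,\|K\|\lesssim1$. Its median under $\PP^\star$ is denoted by $\bar\phi(e_1,e_2)$.

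A \emph{polynomial form} $Q$ is a real-linear or real-bilinear map on $\FF^N$ with values in a Euclidean space, whose coefficients are polynomials of degree at most three in $W$ and an independent Gaussian vector. We set $\tn Q^2:=\E\|Q\|_{\hs}^2$, with the expectation under the original law.

\begin{lemma}\label{lem:model}
Each of the following holds with $\PP^\star$-probability at least $1-\ee^{-L^2}$.

\emph{(1)} A Lipschitz function satisfies $\phi-\bar\phi(e_1,e_2)\lessapprox N^{-1/2}$. Moreover, $\bar\phi(0,e)-\bar\phi(0,0)\lessapprox|e|+N^{-1/2}$.

\emph{(2)} Uniformly over self-adjoint $\Lambda$ with $\|\Lambda-\mathrm{diag}(e_1,e_2)\|\le N^{-1/2}$, a linear or bilinear polynomial form satisfies, respectively,
\[
\|Q[w_1]\|_2\lessapprox N^{-1/2}\tn Q,\qquad\|Q[w_1,w_2]\|_2\lessapprox N^{-1}\tn Q .
\]
\end{lemma}

\begin{proof}
Since $\langle|M_k|^2\rangle=1$, we have $\bg^*\bg=1+\cO_L(N^{-1/2})$ and $\langle g_1,Ag_2\rangle\lessapprox N^{-1/2}$ with the required probability.

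(1) Consider the set where $\frac12\le\bg^*\bg\le2$ and $\|\widetilde W\|+\|\cR\widetilde W+\Xi\|\le C$. It has probability $1-\ee^{-cN}$. On it $\|W-\widetilde W\|_2\lesssim1$, and so $\|H\|+\|K\|\lesssim1$. There $(U,H,K)$ is an $\cO(1)$-Lipschitz function of $(g_1^0,g_2^0,\widetilde W,\Xi)$ and of $e_2$. These Gaussian variables have covariance $\lesssim1/N$. Both claims follow by applying Gaussian concentration to a Lipschitz extension.

(2) Under $\PP^\star$ we have $W=\Pi\widetilde W\Pi+S$, where
\[
S=-AUU^*-UU^*A+U(U^*AU+\Lambda)U^* .
\]
To restore the missing randomness, put $W_t:=W+t(\widetilde W-\Pi\widetilde W\Pi)$. The form evaluated at $W_t$ is a cubic polynomial in $t$. It therefore suffices to bound it for $t=1,2,3,4$. For $t\ge1$, conditionally on $\bg$,
\[
W_t\overset{d}{=}W^\circ+S_t,\qquad S_t:=S+\sqrt{t^2-1}\,\Big(hU^*+Uh^*+(2^{-1/2}-1)U(U^*h+h^*U)U^*\Big).
\]
Here $W^\circ$ is a GOE/GUE matrix, $h=(h_1,h_2)$ consists of standard vectors, and $W^\circ,h,\bg$ are independent. Expand
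\[
Q(W^\circ+S_t)=\sum_{d=0}^3\frac1{d!}\partial^dQ(W^\circ)[S_t,\dots,S_t].
\]
The tensors $\partial^dQ(W^\circ)$ are independent of $(\bg,h)$. The Hermite expansion gives $\E\|\partial^dQ\|_{\hs}^2\lesssim N^d\tn Q^2$.

Call $g_k$, $Ag_k$ and $h_k$ vectors of \emph{type} $k$. Substitute $U=\bg(\bg^*\bg)^{-1/2}$. Then $S_t$ is a sum of boundedly many matrices $\alpha yy'^*+\bar\alpha y'y^*$ built from such vectors. The coefficients satisfy $\alpha\lessapprox1$, and $\alpha\lessapprox N^{-1/2}$ if $y$ and $y'$ have different types. Likewise $w_k$ is a combination of $g_1$ and $g_2$ in which the other type has coefficient $\cO_L(N^{-1/2})$. We pull out these scalars, and absorb $A$ and $\ii$ into the tensors.

Suppose that the $p$ slots of a tensor $T$ are filled with independent Gaussian vectors of covariance $\lesssim1/N$, repetitions being allowed, and that $q$ of these vectors occur an odd number of times. The Wick expansion has at most $(p-q)/2$ contractions, and each increases $\|T\|_{\hs}$ by a factor $\cO(\sqrt N)$. The result thus has $L^2$-norm $\cO(N^{-(p+q)/4}\|T\|_{\hs})$.

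In the linear case $p=2d+1$ and $q\ge1$, which gives $N^{-1/2}\tn Q$. In the bilinear case $p=2d+2$. Terms with $q\ge2$ give $N^{-1}\tn Q$. Terms with $q=0$ give $N^{-1/2}\tn Q$, but they carry a small coefficient: without one, each type would fill an odd number of slots. Gaussian hypercontractivity turns these $L^2$ bounds into the stated tail bounds.
\end{proof}

\begin{corollary}\label{cor:vec}
Under the original law, the following hold with very high probability for all $i\ne j$ with $|\lambda_i|,|\lambda_j|\le r$.

\emph{(1)} If $\phi$ is Lipschitz and $i\in I^+$, then $\phi(U_{ij},H,K)=\bar\phi(0,e)+\cO_L(N^{-1/2})$. Here $e$ is the point of $N^{-1}\mathbf Z\cap[-r,r]$ closest to $\lambda_j$. If $|\lambda_j|\le N^{-1/2}$, one may take $e=0$.

\emph{(2)} Polynomial forms satisfy $\|Q[u_i]\|_2\lessapprox N^{-1/2}\tn Q$ and $\|Q[u_i,u_j]\|_2\lessapprox N^{-1}\tn Q$.

\emph{(3)} If $Q\in\Sym$ has such polynomial entries and $|\lambda_i-\lambda_j|\le\ell$, then
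\[
\langle u_i,Qu_i\rangle-\langle u_j,Qu_j\rangle\lessapprox N^{-1}(\E\|Q\|_2^2)^{1/2}.
\]
\end{corollary}

\begin{proof}
Combine Lemmas \ref{lem:comp} and \ref{lem:model} with a union bound over $e_1,e_2\in N^{-1}\mathbf Z\cap[-r,r]$. Changing $\Lambda$ by $\cO(\ell)$ is allowed in Lemma \ref{lem:model}(2), and it changes $\phi$ by $\cO(\ell)$. For (3) take $e_1=e_2$. The difference equals $2\Re\langle w_+,Qw_-\rangle$ with $w_\pm=(w_1\pm w_2)/\sqrt2$. Now use the rotation invariance of the model and the uniformity in $\Lambda$.
\end{proof}

\section{Isospectral integration by parts: proof of Proposition \ref{prop:eq}}\label{sec:ibp}

Replacing $K$ by $\pm K$ or $\pm\overline K$, we may assume that $\cF X=BXB^*$. Regress $W$ on $K$:
\[
W=\cT(K-\E K)+\Gamma^{1/2}Z .
\]
Here $Z\in\Sym$ is centered Gaussian with covariance $1/N$ and independent of $K$, and $\|\cT\|+\|\Gamma\|\lesssim1$. For every congruence $\cF'$,
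\begin{equation}\label{eq:d0}
\delta_0(\cF')\sim N^{-2}\big(\|\cT-\cF'\|_{\hs}^2+\tr\Gamma\big).
\end{equation}
Define maps into the direct sum of the skew-adjoint and the self-adjoint matrices by
\begin{gather*}
\cB_0P:=\big([K,\cT^*P],\,\Gamma^{1/2}P\big),\qquad\cC X:=\big(B^{-1}XB-(B^{-1}XB)^*,\,0\big),\\
\cB P:=\cB_0P-\cC(HP).
\end{gather*}
If $(K,Z)$ moves with velocity $([K,C'],C'')$, where $C'$ is skew-adjoint, then $\spec K$ stays fixed and $H$ moves with velocity $\cB_0^*(C',C'')$. The subtracted term $\cC(HP)$ nearly vanishes when $P$ is built from eigenvectors of $H$ near zero. Its purpose is to make $\cB$ small. Indeed, with $D:=K-E'-\cF^{-1}H$,
\begin{equation}\label{eq:B}
\cB P=\big([D,\cF^*P]+[K,(\cT-\cF)^*P],\ \Gamma^{1/2}P\big).
\end{equation}
For the optimal $E'$ we have $\E\|D\|_2^2\sim N\delta$. Together with \eqref{eq:d0} this gives
\begin{equation}\label{eq:Bsize}
\E\|\cB\|_{\hs}^2\lesssim N^2\delta,\qquad\|\cB\|\lesssim1+\|H\|+\|K\| .
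\end{equation}

Let $\sqrt\fa$ be the median of $2^{-1/2}\|\cB(w_1w_2^*+w_2w_1^*)\|_2$ under $\PP^\star$ with $e_1=e_2=0$. The following bound is proved in Section \ref{sec:stab}.

\begin{proposition}[Lower bound on the diffusion constant]\label{prop:a}
We have $\delta\lessapprox\fa+N^{-1}$.
\end{proposition}

Put $P_i=u_iu_i^*$ and $E_{ij}^\theta=(\theta u_ju_i^*+\bar\theta u_iu_j^*)/\sqrt2$, where $\theta=1$ for $\beta=1$ and $\theta\in\{1,\ii\}$ for $\beta=2$. Taking $i<j$, these matrices form an orthonormal basis of $\Sym$. Let $b_{ij}:=\sum_\theta\|\cB E^\theta_{ij}\|_2^2$.

\begin{lemma}\label{lem:coef}
Put $\varepsilon_*:=\sqrt{\delta/N}$. The following hold with very high probability.

\emph{(1)} For $i,j\in I^+$ we have $(\cB P_i,\cB P_j)=\fa\delta_{ij}+\fa'+\cO_L(\varepsilon_*)$, with a deterministic $\fa'$.

\emph{(2)} For $i\in I$, $j\ne i$ and $|\lambda_j|\le r$ we have $b_{ij}\lessapprox\delta$ and $b_{ij}=b(\lambda_j)+\cO_L(\varepsilon_*)$. The function $b$ is deterministic and equals $\beta\fa$ on $[-N^{-1/2},N^{-1/2}]$.

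\emph{(3)} Let $f$ be a fixed bounded Lipschitz function vanishing near $0$. Then $N^{-1}\sum_jf(\lambda_j)^2b_{ij}$ is independent of $i\in I$ up to $\cO_L(\varepsilon_*)$.
\end{lemma}

\begin{proof}
If a Lipschitz function satisfies $\phi\lessapprox\sqrt\delta$, then $\phi^2=\bar\phi^2+\cO_L(\varepsilon_*)$ by Corollary \ref{cor:vec}(1). Since $\cB$ is affine in $(H,K)$, both $\|\cB E_{ij}^\theta\|_2$ and $\|\cB P_i\|_2$ are Lipschitz functions.

Corollary \ref{cor:vec}(2) and \eqref{eq:Bsize} give $\|\cB E_{ij}^\theta\|_2\lessapprox\sqrt\delta$. This proves (2).

For (1), we first check that $\|\cB P_i\|_2\lessapprox\sqrt\delta$ using \eqref{eq:B}. The term with $D$ is bounded by $C\|DB^*u_i\|_2\lessapprox\sqrt\delta$. For the other terms let $\mathcal N$ be $(\cT-\cF)^*$ or $\Gamma^{1/2}$. The matrix $g_1g_1^*$ has covariance $\cO(N^{-2})$ and its mean has $\|\cdot\|_2$-norm $\cO(N^{-1/2})$. Hence the Lipschitz function $\|\mathcal N(w_1w_1^*)\|_2$ has median $\cO_L(\sqrt\delta)$, as required.

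It follows that $\|\cB P_i\|_2^2$ is a constant up to $\cO_L(\varepsilon_*)$. By the rotation invariance of the model, $\frac12\|\cB(P_i-P_j)\|_2^2=\fa+\cO_L(\varepsilon_*)$ for $i\ne j$. Polarization gives (1).

The quantity in (3) equals
\[
\phi^2=\frac1{2N}\sum_y\big\|\cB\big(f(H)yu_i^*+u_iy^*f(H)\big)\big\|_2^2,
\]
where $y$ runs over any real orthonormal basis of $\FF^N$. The function $\phi$ is Lipschitz, because $H\mapsto f(H)$ is Lipschitz in $\|\cdot\|_2$. Also $\phi\lesssim\|Q[u_i]\|_2$ for the form $Q[u]=N^{-1/2}(\cB(yu^*+uy^*))_y$, and $\tn Q^2\lesssim N\delta$. Thus $\phi\lessapprox\sqrt\delta$, which proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eq}]
Assume $\|v\|_*=1$ and put $P=P(H):=\sum_iv_iP_i$. Its derivative $P'$ with respect to $H$ is given by
\begin{equation}\label{eq:dP}
P'(P_j)=N\varrho\sum_i(\partial_jv_i)P_i,\qquad P'(E_{ij}^\theta)=q_{ij}E_{ij}^\theta,\qquad q_{ij}:=\frac{v_i-v_j}{\lambda_i-\lambda_j}.
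\end{equation}
It is bounded outside the set of matrices with a multiple eigenvalue. That set has codimension at least two, so $P$ is Lipschitz. By rigidity, $\sum_{i<j}|q_{ij}|\lessapprox N$ with very high probability.

For $X\in\Sym$ define the vector field $\cX_X:=([K,(\cB X)_1],(\cB X)_2)$ in the variables $(K,Z)$. Let $\Div$ be the divergence with respect to their Gaussian law. The field $\cX_P$ annihilates every function of $\spec K$. Integration by parts therefore gives the exact identity
\begin{equation}\label{eq:exact}
\E[\Div\cX_P\,|\spec K]=0 .
\end{equation}
Define $J\in\Sym$ by $(J,X)=\Div\cX_X$ for constant $X$. By the chain rule,
\begin{equation}\label{eq:three}
\Div\cX_P=(J,P)+\tr(\cB_0^*\cB P')=(J,P)+\tr\big((\cB_0-\cB)^*\cB P'\big)+\tr(\cB^*\cB P').
\end{equation}
We estimate the three terms on an event of very high probability.

\underline{The first term.} The field $\cX_X$ is a polynomial of degree two in Gaussian variables of covariance $\sim1/N$. Hence $J$ has degree three, and the Hermite expansion gives $\E(\Div\cX_X)^2\lesssim N\,\E\|\cX_X\|_2^2$. Sum over an orthonormal basis of $\Sym$. By \eqref{eq:Bsize} and hypercontractivity, $\E\|J\|_2^2\lesssim N^3\delta$. Since $\sum_iv_i=0$, Corollary \ref{cor:vec}(3) yields
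\[
(J,P)=\sum_iv_i(J,P_i-P_{i_0})\lessapprox\sqrt{N\delta}.
\]

\underline{The second term.} It equals $\sum_X(\cC(HX),\cB P'X)$, where $X$ runs over the basis $P_j,E_{ij}^\theta$. The elements $P_j$, and the elements $E_{ij}^\theta$ with $i,j\in I$, contribute $\cO_L(1)$, because $\|HX\|_2\lesssim\ell$ whenever $P'X\ne0$. For $i\in I$, $j\notin I$ and $y=\theta u_j$, write
\[
HE_{ij}^\theta=\lambda_iE_{ij}^\theta+(\lambda_j-\lambda_i)\,yu_i^*/\sqrt2 .
\]
The first summand again contributes $\cO_L(1)$. The second cancels the denominator of $q_{ij}$. Restoring the indices $j\in I$ at a cost $\cO_L(1)$, we obtain $\sum_iv_i\langle u_i,J'u_i\rangle$, where
\[
\langle u,J'u\rangle:=-\frac12\sum_y\big(\cC(yu^*),\cB(yu^*+uy^*)\big).
\]
The sum does not depend on the real orthonormal basis $(y)$, nor on the phase of $u$. It thus defines $J'\in\Sym$, which is affine in $(H,K)$. By the Cauchy--Schwarz inequality in $y$ we have $\|J'\|_2\lesssim\sqrt N\|\cB\|_{\hs}$. Hence $\E\|J'\|_2^2\lesssim N^3\delta$. As before, the second term is $\cO_L(\sqrt{N\delta})$.

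\underline{The third term.} By \eqref{eq:dP} it equals
\[
N\varrho\sum_{i,j}(\partial_jv_i)(\cB P_i,\cB P_j)+\sum_{i<j}q_{ij}b_{ij}=N\varrho\fa\,\cE(v)+\sum_{i<j}q_{ij}(b_{ij}-\beta\fa)+\cO_L(\sqrt{N\delta}).
\]
Here we used Lemma \ref{lem:coef}(1). The constant $\fa'$ drops out because $\sum_i\partial_jv_i=0$.

In the remaining sum, pairs with both eigenvalues in $[-N^{-1/2},N^{-1/2}]$ contribute $\cO_L(N\varepsilon_*)$ by Lemma \ref{lem:coef}(2). In every other nonzero term, one index, say $i$, lies in $I$, and $|\lambda_j|>N^{-1/2}$. Replace $q_{ij}$ by $-v_i/\lambda_j$, which changes it by $\cO(\ell/\lambda_j^2)$. We have $b_{ij}+\fa\lessapprox\delta$ for $|\lambda_j|\le r$, and $b_{ij}+\fa\lesssim1$ always. The total error is therefore $\cO_L(\delta\sqrt N+1)$. The constant $\beta\fa$ now drops out, and we are left with
\[
-\sum_{i\in I}v_i\sum_{|\lambda_j|>N^{-1/2}}\frac{b_{ij}}{\lambda_j}.
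\]
Write $1/x=f_0(x)+f_+(x)^2-f_-(x)^2$. Here $f_0$ is supported in $[-r,r]$ with $|f_0(x)|\le1/|x|$, and $f_\pm$ are bounded Lipschitz functions vanishing near $0$. By Lemma \ref{lem:coef}(2) and (3), the inner sum is independent of $i$ up to $\cO_L(N\varepsilon_*)$. Using $\sum_iv_i=0$ once more, the whole expression is $\cO_L(\sqrt{N\delta})$.

We have shown that, with very high probability,
\[
\Div\cX_P=N\varrho\fa\,\cE(v)+\cO_L(\sqrt{N\delta}).
\]
Both $\Div\cX_P$ and $\cE(v)$ have $L^2$-norm at most $N^C$, so the exceptional event is negligible. For small $\omega$, Proposition \ref{prop:a} gives $\fa\ge L^{-C}\delta$. Dividing \eqref{eq:exact} by $N\varrho\fa$ completes the proof.
\end{proof}

\section{Stability of rank preservers: proof of Proposition \ref{prop:a}}\label{sec:stab}

We will show that a small diffusion constant forces $\cT^*$ to map typical matrices of rank two close to matrices of rank two. The next lemma identifies such maps. Its error is linear and does not depend on the dimension, which is needed to reach the threshold $N^{-1}$. Recall that $d_2(Y)$ is the distance from $Y$ to the matrices of rank at most two.

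\begin{lemma}\label{lem:stab}
Let $\mathcal S:\Sym\to\Sym$ be linear with $\|\mathcal S\|\lesssim1$. Let $g,h$ be independent uniform unit vectors in $\FF^N$, and put $Y=Y(g,h):=\mathcal S(gh^*+hg^*)$. Suppose that
\[
\sigma^2:=\E\|Y\|_2^2\gtrsim1,\qquad\E\,d_2(Y)^2\le\eta,
\]
where $N^{-1}\le\eta\le c$ for a small constant $c$. Then there is a congruence $\cF'$ with $\|\cF'\|\lesssim1$ and $\|\mathcal S-\cF'\|_{\hs}^2\lesssim N^2\eta$.
\end{lemma}

\begin{proof}
Write $X\approx X'$ if $\E\|X-X'\|_2^2\lesssim\eta$. All variables below are bounded, so events of probability $\cO(\eta)$ may be ignored. By the Poincar\'e inequality on the sphere, every $\cO(1)$-Lipschitz function of $(g,h)$ is $\approx$ its mean. In particular, $\|Y\|_2\approx\sigma$.

\underline{A common vector.} Fix $g$. Let $\Theta:=\E_hY^2$ have eigenvalues $\theta_1\ge\theta_2\ge\dots$, trace $\tau$ and top unit eigenvector $y_g$. Put $\eta_g:=\E_hd_2(Y)^2+1/N$. Outside an event of probability $\cO(\eta)$, we have $\tau\sim1$ and $\eta_g$ is below a small constant. We assume this.

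For fixed $g$, the matrix $Y$ is linear in $h$, and its covariance has rank $\cO(N)$ and norm $\cO(1/N)$. Fourth moments on the sphere obey Wick's formula up to a factor $1+\cO(1/N)$. As in \cite{BBvH}, the crossing pairing is small: it is at most $\sum|\E_hY_{ab}Y_{cd}|^2\lesssim1/N$. Hence $\E_h\Tr Y^4=2\Tr\Theta^2+\cO(1/N)$. On the other hand, $\Tr Y^4\ge\frac12(\|Y\|_2^2-d_2(Y)^2)^2$. By Jensen's inequality,
\begin{equation}\label{eq:theta}
\sum_a\theta_a^2\ge\tau^2/4-C\eta_g .
\end{equation}
In the eigenbasis of $\Theta$ put $s_{ab}:=\E_h|Y_{ab}|^2\lesssim1/N$, so that $\theta_a=\sum_bs_{ab}$. Since $\sum_{a\le b}s_{ab}\le\min(Cb/N,\tau/b)\lesssim N^{-1/2}$ for each $b$,
\[
\sum_a\theta_a^2=\frac12\sum_{a,b}s_{ab}(\theta_a+\theta_b)\le\frac{\theta_1\tau}2+\sum_b\theta_b\sum_{a\le b}s_{ab}\le\frac{\theta_1\tau}2+CN^{-1/2}.
\]
Together with \eqref{eq:theta}, this shows that $\theta_1\sim1$ and
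\[
\varepsilon:=\sum_{a,b\ge2}s_{ab}=\tau-2\theta_1+s_{11}\lesssim\eta_g+N^{-1/2}.
\]
Consequently $\sum_{b\ge2}\theta_b^2\le2\sum_bs_{1b}^2+2\varepsilon^2\lesssim\eta_g$. Inserting this in \eqref{eq:theta} gives $\theta_1\ge\tau/2-C\eta_g$, and thus $\varepsilon\lesssim\eta_g$. We have proved
\begin{equation}\label{eq:common}
Y\approx y_g(Yy_g)^*+(Yy_g)y_g^* .
\end{equation}
Since $Y(g,h)=Y(h,g)$, the same holds with $y_h$ in place of $y_g$.

\underline{Linearity.} The unconditional covariance of $Y$ is $\cO(N^{-2})$, so $\E\Theta\lesssim1/N$. As $\theta_1y_gy_g^*\le\Theta$, it follows that $\langle y_g,y_h\rangle\approx0$. Apply \eqref{eq:common} to the vector $y_h$. With $\nu:=\langle y_g,Yy_h\rangle$ this gives $Yy_h\approx\nu y_g$. The version of \eqref{eq:common} for $y_h$ then yields
\[
Y\approx\nu\,y_gy_h^*+\bar\nu\,y_hy_g^*,\qquad|\nu|\approx\sigma/\sqrt2 .
\]
Choose $h_0$ for which the relations $Yy_h\approx\nu y_g$ and $|\nu|\approx\sigma/\sqrt2$ hold conditionally on $h=h_0$. Define
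\[
Rg:=\sqrt2\,\sigma^{-1}Y(g,h_0)y_{h_0}.
\]
The map $R$ is real-linear and bounded. After adjusting the phase of $y_g$ we have $Rg\approx y_g$. Then $\nu\approx\langle Rg,YRh\rangle$, which is a Lipschitz function. Its mean $\nu_0$ is real by the symmetry between $g$ and $h$, and $|\nu_0|\sim1$. Hence
\begin{equation}\label{eq:R}
Y\approx\nu_0\big(Rg(Rh)^*+Rh(Rg)^*\big).
\end{equation}
For $\beta=1$ the right-hand side is a congruence applied to $gh^*+hg^*$.

\underline{The complex case.} Split $R=R_++R_-$ into its linear and antilinear parts. Multiplying $g$ and $h$ by $\ee^{\ii\varphi}$ changes neither $Y$ nor their law. The coefficient of $\ee^{2\ii\varphi}$ in \eqref{eq:R} therefore satisfies $R_+g(R_-h)^*+R_+h(R_-g)^*\approx0$. The mean square of this matrix is $2\E\|R_+g\|_2^2\,\E\|R_-g\|_2^2+\cO(1/N)$. The two expectations have sum $\sim1$, so one of them is $\cO(\eta)$. Thus \eqref{eq:R} holds with $R$ replaced by $R_+$ or by $R_-$, and again defines a congruence.

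In both cases $(\mathcal S-\cF')(gh^*+hg^*)\approx0$. Since $gh^*+hg^*$ has covariance $\sim N^{-2}$, this is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:a}]
We work under $\PP^\star$ with $e_1=e_2=0$. Put $P:=g_1g_2^*+g_2g_1^*$ and $Y:=\cT^*P$. The covariance of $P$ is $\sim N^{-2}$. Since $HP=0$, we have $\cB P=\cB_0P$. By Lemma \ref{lem:model}(1),
\[
\eta:=\E^\star\|[K,Y]\|_2^2+\E^\star\|\Gamma^{1/2}P\|_2^2+N^{-1}\lessapprox\fa+N^{-1}.
\]
It suffices to prove $\delta\lessapprox\eta$, and we may assume that $\eta$ is small. First, $\tr\Gamma\lesssim N^2\eta$. The identity $\Sigma_W=\cT\Sigma_K\cT^*+\Gamma/N$ for the original law then gives $\|\cT\|_{\hs}^2\gtrsim N^2$. Hence $\E^\star\|Y\|_2^2\gtrsim1$.

\underline{$Y$ is close to rank two.} Conditionally on $\bg$, the matrix $K$ is Gaussian. Its covariance differs from $\Sigma_K$ by an operator of rank at most $2\beta N$, so all but $2\beta N$ of its eigenvalues are $\gtrsim1/N$. Let $y_a$ be the eigenvalues of $Y$. Apart from zeros, the map $X\mapsto[X,Y]$ has squared singular values $(y_a-y_b)^2$, $a<b$, each with multiplicity $\beta$. Let $\mathcal G$ be the graph formed by the $2N$ pairs with the largest values. Von Neumann's trace inequality gives
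\[
\E^\star\big[\|[K,Y]\|_2^2\,\big|\,\bg\big]\gtrsim S:=\frac1N\sum_{\{a,b\}\notin\mathcal G}(y_a-y_b)^2 .
\]
Let $1,2$ label the two vertices of largest degree in $\mathcal G$. Every other vertex $a$ has degree at most $2N/3+1$. All but at most $40$ vertices $b$ have degree at most $N/10$. Such $a$ and $b$ have at least $N/10$ common non-neighbors $c$. Summing $(y_a-y_b)^2\le2(y_a-y_c)^2+2(y_c-y_b)^2$ over these triples, we find $b$ with
\[
\sum_{a\ge3}(y_a-y_b)^2\lesssim S .
\]
Taking the trace of $Y$ gives $Ny_b^2\lesssim S+N^{-1}((\Tr Y)^2+\|Y\|^2)$. Since $\E^\star(\Tr Y)^2\lesssim1/N$, we conclude that $\E^\star d_2(Y)^2\lesssim\eta$.

\underline{The covariance.} Apply Lemma \ref{lem:stab} to $\mathcal SX=\cT^*(|M(0)|X|M(0)|)$. By homogeneity it makes no difference whether one uses standard vectors or unit vectors. Adjoints and compositions of congruences are congruences. By \eqref{eq:d0}, we thus obtain a bounded congruence $\cF'$ with $\delta_0(\cF')\lesssim\eta$.

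By Lemma \ref{lem:adm}, we can make $\cF'$ admissible by changing $\cO(N\eta)$ singular values by $\cO(1)$ each. This changes $\cF'$ by $\cO(N\sqrt\eta)$ in $\|\cdot\|_{\hs}$. The minimality of $\cF$ gives $\delta_0\lesssim\eta$.

\underline{The mean.} Let $\cB'$ be the operator \eqref{eq:B} with $D$ replaced by $D-\E D$, where $\E D$ is the mean under the original law. Then $\E\|\cB'\|_{\hs}^2\lesssim N^2\delta_0$, and Lemma \ref{lem:model}(2) gives $\E^\star\|\cB'P\|_2^2\lessapprox\eta$. The matrix $\cF^*P$ has covariance $\sim N^{-2}$. Therefore
\[
\min_{e\in\R}\big\langle(\E D-e)^2\big\rangle\sim\E^\star\big\|[\E D,\cF^*P]\big\|_2^2=\E^\star\|(\cB-\cB')P\|_2^2\lessapprox\eta .
\]
The left-hand side is comparable to $\delta-\delta_0$. Hence $\delta\lessapprox\eta$.
\end{proof}

\section{Relaxation: proof of Proposition \ref{prop:relax}}\label{sec:relax}

Let $X:=\mathrm{diag}(x_i)_{i\in I}$. Let $\mathsf B_s$ be an independent GOE/GUE Brownian motion of size $|I|$, with off-diagonal variance $s$. Regard $\psi$ as a function of the eigenvalues of an $|I|\times|I|$ matrix, labeled by $I$, and put
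\[
\Psi_s(x):=\E_{\mathsf B}\,\psi(X+\mathsf B_s),\qquad0\le s\le t:=L^{\sigma},\quad\sigma:=\frac1{100n}.
\]
By rigidity,
\begin{equation}\label{eq:rig}
x_{i_0+k}=k+\cO_\prec(1),\qquad|k|\le L^2 .
\end{equation}
In particular, $\Psi_0=\psi$ with very high probability.

\underline{The value at time $t$.} Put $V=X/|I|$ and $T=t/|I|$. By \eqref{eq:rig}, the Stieltjes transform $m_V(z)$ differs from that of the uniform law on $[-\frac12,\frac12]$ by $\cO_\prec((L\Im z)^{-1})$. Hence $\Im m_V\sim1$ for $|\Re z|\le L^{-1/10}$ and $L^{-1+\sigma/2}\le\Im z\le10$.

Under this condition, \cite[Theorem 2.2]{LSY} and \cite[Theorem 2.5]{LY} apply to $V$ plus $\sqrt T$ times a GOE/GUE matrix. They state that its fixed-energy correlation functions and its fixed-label gaps near $0$ agree with those of the GOE/GUE up to $\cO(L^{-c})$, after rescaling by the density of the free convolution. The relation $m_T(z)=m_V(z+Tm_T(z))$ shows that this density is $1+\cO(L^{-c})$ near $0$. The quantile with label $i_0$ is $\cO(\sqrt T)$. Thus, with very high probability,
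\begin{equation}\label{eq:end}
\Psi_t=\psi_L+\cO(L^{-c}).
\end{equation}

\underline{Derivative bounds.} Let $S_s:=\Tr(X+\mathsf B_s-\ii t^2)^{-1}$. By \eqref{eq:rig}, $|S_0|\lesssim1$. As long as $|S_s|\lesssim1$, It\^o's formula gives $S_s$ a drift $\cO(t^{-2})$ and a rate of quadratic variation $\cO(t^{-6})$. Therefore $|S_s|\lesssim1$ for all $s\le t$ with very high probability. Any bounded interval then contains $\cO(t^2)$ eigenvalues of $X+\mathsf B_s$.

Let $(y_a,p_a)$ be the eigenpairs of this matrix. Then $\partial_i\Psi_s=\E_{\mathsf B}\sum_a\partial_a\psi(y)|p_a(i)|^2$, and
\[
\sum_i|x_i||p_a(i)|^2\le\|Xp_a\|_2\le|y_a|+\|\mathsf B_s\| .
\]
The right-hand side is $\cO_\prec(\sqrt{tL})$ whenever $\partial_a\psi\ne0$. For \eqref{eq:gap} this uses Weyl's inequality. With $\bar\partial:=|I|^{-1}\sum_{i\in I}\partial_i$ we obtain
\begin{equation}\label{eq:grad}
\sum_{i\in I}(1+|x_i|)|\partial_i\Psi_s|\prec t^{2n}\sqrt{tL},\qquad|\bar\partial\Psi_s|+|I|\,|\bar\partial^2\Psi_s|\prec t^{2n}L^{-1}.
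\end{equation}

\underline{The test field.} Let $\chi_0$ be a smooth monotone function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\chi$ be the product of the factors $\chi_0(L^{1/4}d)$, where $d$ runs over the two gaps separating $I$ from its complement. Proposition \ref{prop:known}(3) and \eqref{eq:rig} give $\PP(\chi\ne1)\le L^{-1/5}$. Define
\[
v_{s,i}:=\chi\,(\partial_i-\bar\partial)\Psi_s,\qquad i\in I.
\]
As a function of the matrix, $\psi$ is $\cO(L^n)$-Lipschitz. Gaussian smoothing therefore bounds the matrix Hessian of $\Psi_s$ by $\cO(L^ns^{-1/2})$. The quotients $(\partial_i\Psi_s-\partial_j\Psi_s)/(x_i-x_j)$ are eigenvalues of this Hessian. Hence $v_s$ is a test field with $\|v_s\|_*\lesssim L^{n+1}(1+s^{-1/2})$.

The backward equation of the DBM reads
\[
\beta\,\partial_s\Psi_s=\sum_{i\in I}\Big(\partial_i^2+\beta\sum_{j\in I\setminus\{i\}}\frac1{x_i-x_j}\partial_i\Big)\Psi_s .
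\]
Let $f_i:=\sum_{j\notin I}(x_i-x_j)^{-1}$, and let $\bar f$ be its average over $i\in I$. Then
\begin{equation}\label{eq:stein}
\cE(v_s)=\chi\Big(\beta\,\partial_s\Psi_s-|I|\bar\partial^2\Psi_s+\beta\sum_{i\in I}(f_i-\bar f)\partial_i\Psi_s\Big)+\sum_{i\in I}(\partial_i\chi)(\partial_i-\bar\partial)\Psi_s .
\end{equation}
We claim that, on the support of $\chi$,
\begin{equation}\label{eq:force}
|f_i-\bar f|+|\partial_i\chi|\prec L^{-3/4}(1+|x_i|).
\end{equation}
Write $i=i_0+k$ and $j=i_0+l$. The derivative $\partial_i\chi$ is $\cO(L^{1/4})$ and vanishes unless $|k|=L$. The terms of $f_i$ with $|l|>L^2$ have a sum that is independent of $i$ up to $\cO_\prec(1/L)$. The other terms equal $(k-l)^{-1}+\cO_\prec(L^{1/4}|k-l|^{-2})$. The main parts sum to an odd function of $k$ of size $\cO(|k|L^{-1}\log L)$. The errors sum to $\cO_\prec(L^{1/4}/(L+1-|k|))$. This proves \eqref{eq:force}.

By \eqref{eq:grad}--\eqref{eq:force}, we have $\beta\chi\,\partial_s\Psi_s=\cE(v_s)+\cO_\prec(t^{2n+1/2}L^{-1/4})$. Integrate over $s\in[0,t]$ and apply Proposition \ref{prop:eq}:
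\[
\E\big|\E[\chi(\Psi_t-\psi)\,|\spec K]\big|\lesssim L^{n+C}N^{-\epsilon/4}+L^{-1/5}.
\]
Since $\psi\prec1$, the factor $\chi$ can be removed at a cost $L^{-1/6}$. For $\omega$ small in terms of $\epsilon$ and $n$, the claim follows from \eqref{eq:end}.\qed

\appendix

\section{Proofs of additional technical results}

\subsection{The coupled regime: proof of Theorem \ref{theo:main}(ii)}\label{app:optimal}
Choose $\cF$ and $E'$ such that $D:=H^{(2)}-E-\cF(H^{(1)}-E')$ satisfies $\E\|D\|_2^2\le2N^{-\epsilon}$. By Lemma \ref{lem:adm}, $\cF$ is admissible, and hence $|E'|\lesssim1$. Write $\cF(H^{(1)}-E')=BKB^*$, where $K$ is $\pm(H^{(1)}-E')$ or its complex conjugate. Let $X:=\log|B|$, and let $D'$ be an independent copy of $D-\E D$. Consider the paths
\[
H_\theta:=H^{(2)}-E-\sin^2\theta\,D+\sin\theta\cos\theta\,D',\quad0\le\theta\le\tfrac\pi2,\qquad K_t:=\ee^{tX}K\ee^{tX},\quad0\le t\le1 .
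\]
The matrices $H_{\pi/2}$ and $K_1$ have the same spectrum. The mean and the covariance of $H_\theta$ are convex combinations of those at the endpoints. Thus every matrix on both paths is regular. Up to a constant factor it is a deformed GOE/GUE after conditioning as in \eqref{eq:split}.

For each small fixed $\eta$, the matrix $H_0$ has $\gtrsim N\eta$ eigenvalues in $[-\eta,\eta]$ with very high probability. The same holds for $H_\theta$ by the Hoffman--Wielandt inequality. It also holds for $K_t$, because the min-max principle gives $|\lambda_j(K_t)|\sim|\lambda_j(K_1)|$. By Proposition \ref{prop:known}(1), the conditional density at $0$ is then $\gtrsim1$ along both paths.

Corollary \ref{cor:vec}(2) and (3) therefore apply at each fixed time. As $\omega$ is arbitrary, they hold with $\prec$ for indices at bounded distance. By Fubini's theorem, with very high probability they hold outside a set of times of measure $N^{-100}$, which is negligible.

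Let $i=i_E$ and $j=i_E+k$. By \eqref{eq:cond}, $\lambda_i(H_0)\prec1/N$. While $\lambda_i(H_\theta)$ stays near zero,
\[
|\partial_\theta\lambda_i|\le\|(\partial_\theta H_\theta)u_i\|_2\prec N^{-1/2-\epsilon/2},\qquad\partial_\theta(\lambda_j-\lambda_i)\prec N^{-1-\epsilon/2}.
\]
Hence $\lambda_i,\lambda_j\prec N^{-1/2-\epsilon/2}$ on the first path, and so also on the second. On the second path $\partial_t\lambda_j=2\lambda_j\langle u_j,Xu_j\rangle$. Therefore
\[
\partial_t(\lambda_j-\lambda_i)=2\langle u_i,Xu_i\rangle(\lambda_j-\lambda_i)+\lambda_j\,\cO_\prec(N^{-1/2}).
\]
Integration gives \eqref{eq:main2} with $s=\exp(2\int_0^1\langle u_i,Xu_i\rangle\dif t)$.

Finally, the gaps of $H^{(2)}$ are asymptotically distributed as for the GOE/GUE. This follows from part (i) with an independent matrix in place of $H^{(1)}$. The ratio of two consecutive gaps is thus asymptotically non-degenerate. By \eqref{eq:main2} it is asymptotically a function of $\spec H^{(1)}$. Hence \eqref{eq:main} cannot hold for all statistics \eqref{eq:gap} with $n=2$.\qed

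\subsection{Proof of Lemma \ref{lem:adm}}\label{app:adm}
Let $\sigma_a$ be the singular values of $B$, and work in the basis of its left singular vectors. The $(a,b)$ entry of $H$ has variance $\sim1/N$, while that of $\cF K$ has variance $\sim\sigma_a^2\sigma_b^2/N$. For a large constant $C$, each pair with $\sigma_a\sigma_b\notin[C^{-1},C]$ therefore contributes $\gtrsim N^{-2}$ to $\delta_0(\cF)$. So there are $\cO(N^2\delta_0(\cF))$ such pairs. For small $c_1$ this forces the median singular value into $[C^{-1/2},C^{1/2}]$. Every $\sigma_a\notin[C^{-3/2},C^{3/2}]$ then belongs to at least $N/2$ such pairs. Take $C_1=C^{3/2}$.\qed

\subsection{Proof of \eqref{eq:cond}}\label{app:cond}
Write $\widehat H=\widehat H^{(2)}$ and take $z=E+\ii N^{-c}$ with small $c$. The Stieltjes transforms of $\rho_{\widehat H}$ and $\rho^{(2)}$ at $z$ are both within $\cO_\prec(N^{-1/2})$ of $\langle(H^{(2)}-z)^{-1}\rangle$. For $\rho_{\widehat H}$ this is Proposition \ref{prop:known}(1). For $\rho^{(2)}$ in the Wigner case it is the local law \cite{EKS}. In the Gaussian case it follows from Gaussian concentration and \cite[Theorem 2.8]{BBvH}, which for regular matrices gives
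\[
\|\E(H^{(2)}-z)^{-1}-M^{(2)}(z)\|\lesssim N^{-1}(\Im z)^{-5}.
\]
Both densities are uniformly H\"older continuous \cite{AEK,Biane}. This proves the first bound.

For the second bound, which is used only in the Gaussian case, let $n(A):=N\int_{-\infty}^E\rho_A$. The right-hand side of \eqref{eq:logpot} is stationary in $m$, so its gradient with respect to $A$ is $M/N$. Take imaginary parts and let $z\to E$. Since $\langle|M|^2\rangle\le1$, the function $n$ is $\sqrt N$-Lipschitz in $\|\cdot\|_2$. Gaussian concentration gives $n(\widehat H)-\E n(\widehat H)\prec1$. Conditional rigidity gives $\#\{i:\lambda_i^{(2)}\le E\}-n(\widehat H)\prec1$. Together these imply $n(\widehat H)-i_E\prec1$.\qed

\end{document}
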